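\documentclass[12pt,reqno]{amsart}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Hd}{\mathcal{H}}
\newcommand{\step}[1]{\par\medskip\noindent\textit{#1}\enspace}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}

\begin{document}
\title{On the roll-up transition for a liquid drop on a fibre}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the capillary energy of a drop of prescribed volume outside an infinite circular cylinder, with contact angle $\theta\in(0,\pi/2)$. For each volume there is an axisymmetric equilibrium, the barrel, and the problem is to decide when it has least energy. We prove that it is the only minimizer for all large volumes. We also prove, for every $\theta$, that the bifurcation at which it loses stability is subcritical. Hence the barrel ceases to be a minimizer while it is still stable, and the minimizer jumps.

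The two thresholds can be very far apart. As $\theta\uparrow\pi/2$, the barrel is stable from volumes of order $\cos^{-3}\theta$, but it is a minimizer only from volumes of order $\cos^{-9}\theta$, up to a logarithmic factor.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The subject of this paper is the shape of a weightless liquid drop attached to a straight fibre. We write points of $\R^3$ as $x=(y,z)\in\R^2\times\R$, with $r=|y|$. The fibre is the cylinder $\{r\le1\}$, and $\Omega=\{r>1\}$ is its exterior. A \emph{drop} is a set $E\subset\Omega$ of finite volume and perimeter, and its energy is
\[
\J(E)=\Hd^2(\partial^*E\cap\Omega)-\sigma\,\Hd^2(\partial^*E\cap\partial\Omega),\qquad \sigma=\cos\theta,
\]
where $\theta\in(0,\pi/2)$ is the contact angle. We are interested in the problem
\begin{equation}\label{eq:problem}
I(V)=\inf\{\J(E): |E|=V\}.
\end{equation}
Its smooth critical points, or \emph{equilibria}, have constant mean curvature and meet the fibre at the angle $\theta$.

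On a flat substrate the minimizers are spherical caps. On a fibre, two kinds of drops are observed. The \emph{barrel} $\B_V$ is axisymmetric and is bounded by a piece of a Delaunay surface, which was computed by Carroll \cite{C76}. The \emph{clamshell} sits on one side of the fibre, and no formula for it is known. A barrel turns into a clamshell when its volume is decreased or its contact angle is increased. This is the \emph{roll-up transition}, studied since the work of Adam on detergency \cite{A}.

The first theory of the transition, due to Carroll \cite{C86}, asks when the barrel becomes unstable. McHale, Newton and Carroll \cite{MNC} related this to the inflection point of its profile. The limit of linear stability has since been derived from the second variation; see \cite{BKL,E}. Which drop has the least energy is a different question, and so far it has been treated only by simulations \cite{MN,CH,E}. As far as we know, there was no $\theta>0$ and no volume for which the barrel had been proved to solve \eqref{eq:problem}. The following remark describes what the linear theory leaves open.

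\begin{remark}\label{rem:picture}
Barrels can be parametrized by their equatorial radius $R>1$. Their volume increases with $R$ and their mean curvature $H$ decreases. We denote by $V_c=V_c(\theta)$ the volume of the barrel of radius
\[
R_c=\frac{1+\sin\theta}{\cos\theta},
\]
which is the one with $H=\sigma$. For $V>V_c$ the profile has an inflection point and the barrel is linearly stable. For $V<V_c$ the energy decreases when the drop is moved off the axis.

At $V=V_c$ the second variation vanishes on horizontal translations, and a branch of eccentric drops bifurcates. If these drops were stable, the barrel could be a minimizer down to $V_c$ and then slide off the axis continuously. The alternative is decided by a term of fourth order in the displacement. We will see that this term is negative for every $\theta$.
\end{remark}

\subsection{Main results}
Throughout, \emph{translate} means translate along the fibre, and $c$, $C$ denote positive universal constants. Our first theorem describes the energy near the barrels.

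\begin{theorem}\label{thm:local}
Let $\theta\in(0,\pi/2)$.
\begin{enumerate}
\item If $V>V_c$, there is $\varepsilon>0$ such that $\J(E)>\J(\B_V)$ for every drop $E$ of volume $V$ with $|E\triangle\B_V|<\varepsilon$ that is not a translate of $\B_V$.
\item If $V\le V_c$, there are arbitrarily small smooth perturbations of $\B_V$ with the same volume and less energy.
\item Among the drops that are symmetric about $\{z=0\}$ and close to $\B_{V_c}$ in $C^{2,1/2}$, the equilibria that are not axisymmetric form, up to rotations, a single curve $\{E_t:0<t<t_0\}$. Moreover,
\[
|E_t|=V_c+\gamma t^2+O(t^4)\quad\text{with }\gamma>0.
\]
Each $E_t$ is unstable and has more energy than the barrel of the same volume.
\end{enumerate}
\end{theorem}

Our second and main theorem concerns \eqref{eq:problem} itself. We set
\begin{align*}
V_*&=\inf\{V:\B_V\text{ is a minimizer}\},\\
V^*&=\sup\{V:\B_V\text{ is not the unique minimizer up to translation}\}.
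\end{align*}

\begin{theorem}\label{thm:global}
For every $\theta\in(0,\pi/2)$,
\begin{equation}\label{eq:upper}
V_c<V_*\le V^*\le \frac{C}{\cos^9\theta}\,\log^3\frac{2}{\cos\theta}.
\end{equation}
Moreover, if $\theta$ is close enough to $\pi/2$, then
\begin{equation}\label{eq:lower}
\frac{c}{\cos^3\theta}\le V_c\le\frac{C}{\cos^3\theta}
\qquad\text{and}\qquad V_*\ge\frac{c}{\cos^9\theta}.
\end{equation}
\end{theorem}

The exponent $9$ has a simple origin. A drop of radius $L\gg1$ gains an energy of order $\sigma L$ when the fibre passes through its centre. It can also flatten a piece of its surface and let the fibre lie along it, which gains an energy of order $L^{2/3}$. The two gains are comparable when $L\sim\sigma^{-3}$.

Together, the two theorems show that the transition is of first order.

\begin{corollary}\label{cor:jump}
Problem \eqref{eq:problem} has a minimizer for every $V>0$. For $V<V_*$ no minimizer is axisymmetric. For $V=V_*$, both the barrel and some drop that is not axisymmetric are minimizers.
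\end{corollary}

\begin{remark}
We do not prove that $V_*=V^*$, nor that the minimizers for $V<V_*$ are topological clamshells. We expect that the logarithm in \eqref{eq:upper} can be removed.
\end{remark}

Let us compare these statements with earlier work. The threshold $V_c$ is the known limit of linear stability. What is new in Theorem \ref{thm:local} is the minimality among all nearby sets in (1), the case $V=V_c$ in (2), and (3). A range of volumes in which barrels and clamshells coexist was found experimentally and numerically in \cite{CH,E}. On the rigorous side, Fusco, Julin and Morini \cite{FJM} proved that the capillary energy outside a convex cylinder is at least that of a spherical cap on a plane. Nani and Vincini \cite{NV} studied the existence of generalized minimizers outside convex obstacles. These works do not identify the minimizers of \eqref{eq:problem}.

The paper is organized as follows. In Section \ref{sec:slicing} we describe the barrels and prove a slicing inequality, which reduces their minimality to a property of a single horizontal slice of the competitor. Section \ref{sec:local} contains the proof of Theorem \ref{thm:local}. In Section \ref{sec:large} we verify the slice property for large drops, and in Section \ref{sec:global} we deduce Theorem \ref{thm:global} and Corollary \ref{cor:jump}. The fourth order expansion is postponed to Section \ref{sec:comp}.

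\section{The family of barrels and a slicing inequality}\label{sec:slicing}

We refer to \cite{M} for the theory of sets of finite perimeter. We write $s=\sin\theta$, $\Sigma_E=\partial^*E\cap\Omega$ and $W(E)=\Hd^2(\partial^*E\cap\partial\Omega)$. The outer normal is $\nu=(\nu_y,\nu_z)$. The field $y/r^2$ is divergence free, so $W(E)=\int_{\Sigma_E}\nu_y\cdot y/r^2$. Therefore
\begin{equation}\label{eq:J}
\J(E)=\int_{\Sigma_E}\Big(1-\sigma\frac{\nu_y\cdot y}{r^2}\Big)
=\frac{1-\sigma}{2}P(E)+\frac{1+\sigma}{2}\int_{\Sigma_E}\Big(1-\frac{\nu_y\cdot y}{r^2}\Big).
\end{equation}
Both terms on the right are nonnegative and lower semicontinuous in $L^1$.

We call a drop \emph{symmetric} if it has the form $\{|z|<u(y)\}$. Let $E^s$ be the Steiner symmetral of $E$ in the variable $z$. It has the same volume as $E$, and the same wetted area, since $W(E)=\lim_{\varepsilon\downarrow0}\varepsilon^{-1}|E\cap\{r<1+\varepsilon\}|$. As $P(E^s)\le P(E)$, we get $\J(E^s)\le\J(E)$. For the case of equality we use the following special case of a theorem of Chleb\'ik, Cianchi and Fusco \cite[Theorem 1.3]{CCF}. If $P(E^s)=P(E)$, and the function $u$ of $E^s$ is smooth and positive on a connected open set and zero outside it, then $E$ is a translate of $E^s$.

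\subsection{Barrels}
For $R>1$ and $1\le r\le R$ we set
\[
H_R=\frac{2(R-\sigma)}{R^2-1},\qquad f(r)=\frac\sigma r+\frac{H_R}{2}\Big(r-\frac1r\Big),\qquad g=\sqrt{1-f^2},\qquad u_R(r)=\int_r^R\frac fg .
\]
In terms of $\omega=(r^2-1)/(R^2-1)\in[0,1]$ and $b=R-\sigma$, we have
\begin{equation}\label{eq:fg}
rf=\sigma+b\omega,\qquad (rg)^2=(1-\omega)(s^2+b^2\omega).
\end{equation}
Thus $0<f\le1$, and $u_R$ is well defined. The barrel of radius $R$ is $\{1<r<R,\ |z|<u_R(r)\}$. The normal of its upper half is $(f\,y/r,\,g)$. Since $(rf)'=H_Rr$ and $f(1)=\sigma$, it is an equilibrium with mean curvature $H_R$. Note that $dH_R/dR<0$, and that $H_R=\sigma$ exactly when $R=R_c$.

\begin{lemma}\label{lem:barrel}
The volume $V_R$ of the barrel satisfies $dV_R/dR>0$ and takes every positive value. Let $I_b(V)=\J(\B_V)$, and let $h(V)$ be the mean curvature of $\B_V$. Then $I_b'=h$, $h'<0$, and
\begin{equation}\label{eq:F}
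I_b(V_R)-H_RV_R=4\pi\int_1^Rg\,r\,dr .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:fg},
\[
V_R=2\pi\int_1^R(r^2-1)\frac fg\,dr=\pi\int_0^1\frac{(R^2-1)^2\,\omega\,(\sigma+b\omega)}{r\sqrt{(1-\omega)(s^2+b^2\omega)}}\,d\omega .
\]
For fixed $\omega$, the logarithmic derivative in $R$ of the last integrand is at least
\[
\frac{4R}{R^2-1}-\frac{R\omega}{r^2}-\frac1b\ge\frac{R}{R^2-1}.
\]
Hence $dV_R/dR>0$ and $V_R/\sqrt{R^2-1}$ is nondecreasing, which gives the first claim and $h'<0$. Identity \eqref{eq:F} follows from $\sqrt{1+u_R'^2}=g-fu_R'$ and an integration by parts. The derivative of its right-hand side with respect to $R$ is $-V_R\,dH_R/dR$, so $I_b'=h$.
\end{proof}

\subsection{Slices}
Let $E=\{|z|<u\}$ be a symmetric drop of positive volume. For $z\ge0$ let $E_z=\{u>z\}$, let $S_z=E_z\cup\{r\le1\}$, and define $\rho(z)$ by $|S_z|=\pi\rho(z)^2$. The function $\rho$ is nonincreasing and right-continuous, and $\rho(\infty)=1$. We call $R=\rho(0)$ the \emph{radius} of $E$. We denote by $p(z)$ and $w(z)$ the lengths of the parts of $\partial^*E_z$ in $\{r>1\}$ and on $\{r=1\}$. By the isoperimetric inequality,
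\begin{equation}\label{eq:iso}
P(S_z)=p+2\pi-w\ge2\pi\rho .
\end{equation}

The radius is controlled by the energy:
\begin{equation}\label{eq:radius}
\frac{2|E|}{R+1}\le\J(E),\qquad 2\pi(R-1)^2\le\J(E).
\end{equation}
Indeed, \eqref{eq:iso} gives $p-\sigma w\ge2\pi(\rho-1)\ge2|E_z|/(R+1)$, which proves the first bound. By \eqref{eq:J}, $\J(E)\ge2\int_{\{u>0\}}(1-1/r)\,dy$. Among sets of the same area, this integral is least for the annulus $\{1<r<R\}$, which proves the second.

The next lemma compares $E$ with the barrel of the same radius, in the spirit of the classical slicing proofs of the isoperimetric inequality by Schwarz and Schmidt. The functions $f$ and $g$ are those of this barrel, and we set
\begin{equation}\label{eq:beta}
\begin{aligned}
\beta(z)&=f(\rho)\,(p-2\pi\rho)+\sigma(2\pi-w)\\
&=f(\rho)\big(P(S_z)-2\pi\rho\big)+\big(\sigma-f(\rho)\big)(2\pi-w).
\end{aligned}
\end{equation}

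\begin{lemma}\label{lem:slicing}
Every symmetric drop satisfies
\[
\J(E)\ge I_b(|E|)+2\int_0^\infty\beta\,dz .
\]
If equality holds and almost every $S_z$ is a disc, then $E$ is a barrel.
\end{lemma}

\begin{proof}
The measure $-d(\pi\rho^2)$ is the projection on the $z$-axis of $\nu_z\Hd^2$, restricted to $\Sigma_E\cap\{z>0\}$. At the heights where $\rho$ is continuous we use $1\ge f(\rho)|\nu_y|+g(\rho)\nu_z$, and at its jumps we use $1\ge\nu_z$. The coarea formula gives
\[
\Hd^2(\Sigma_E)\ge2\int_0^\infty f(\rho)\,p\,dz+4\pi\int_1^Rg\,r\,dr .
\]
By the definition of $f$, we have $f(\rho)p-\sigma w=H_R|E_z|+\beta$. Hence, by \eqref{eq:F},
\[
\J(E)\ge I_b(V_R)+H_R\big(|E|-V_R\big)+2\int_0^\infty\beta\,dz,
\]
and the inequality follows from the concavity of $I_b$.

Suppose that equality holds. Then $|E|=V_R$ by strict concavity, $\rho$ has no jumps because $g<1$, and $|\nu_y|=f(\rho)>0$ almost everywhere on $\Sigma_E$. Let $y(z)$ be the centre of the disc $S_z$. Where $\rho>1$, the coarea formula gives
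\[
\frac{d}{dz}\int_{E_z}k\,dy=-\frac{g(\rho)}{f(\rho)}\int_{\partial S_z}k\,d\Hd^1
\]
for every smooth function $k$. Taking $k=1$ and $k=y$, we get $\rho'=-g(\rho)/f(\rho)$ and $y(z)'=0$. Since $|y(z)|\le\rho-1$, the centre is the origin. Thus $E$ is the barrel of radius $R$, possibly with a cylindrical band inserted at its equator. The band is excluded by $|E|=V_R$.
\end{proof}

There are two reasons for $\beta(z)$ to be nonnegative. The first is that the slice is small. For $\rho>1$ we have $f(\rho)\le\sigma$ if, and only if,
\[
\rho\le\rho_1:=\frac{2\sigma}{H_R}-1 .
\]
The number $\rho_1$ increases with $R$, and $\rho_1>1$ exactly when $R>R_c$.

The second reason is that the slice surrounds the fibre. Let $u_-(t)$ and $u_+(t)$ be the essential infimum and supremum of $u$ on the circle $\{r=t\}$. They are finite for almost every $t>1$. For almost every $(t,z)$, this circle lies in $E_z$ if $z<u_-(t)$, lies outside $E_z$ if $z>u_+(t)$, and meets $\partial^*E_z$ otherwise. We set
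\[
m(E)=\esssup_{t>1}u_-(t).
\]

\begin{proposition}\label{prop:criterion}
For a symmetric drop, $\beta(z)\ge0$ for almost every $z$ such that $z<m(E)$ or $\rho(z)\le\max\{1,\rho_1\}$.

Consequently, if $E$ is any drop and $E^s$ satisfies $\rho(m(E^s))\le\max\{1,\rho_1\}$, then $\J(E)\ge I_b(|E|)$, with equality only for the translates of a barrel. This applies, in particular, to every axisymmetric drop.
\end{proposition}

\begin{proof}
For almost every $z<m(E)$, some circle $\{r=t\}$ lies in $E_z$. The set $S_z\cup\{r<t\}$ then has perimeter at most $p$, so $p\ge2\pi\rho$. The first line of \eqref{eq:beta} gives $\beta\ge0$. If $\rho(z)\le\max\{1,\rho_1\}$, the second line gives $\beta\ge0$. In both cases, $\beta=0$ forces $P(S_z)=2\pi\rho$, so that $S_z$ is a disc.

The second claim follows from Lemma \ref{lem:slicing}, the monotonicity of $\rho$, and the case of equality in Steiner's inequality. For an axisymmetric drop, $m(E^s)=\esssup u$, so $\rho(m(E^s))=1$.
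\end{proof}

We conclude with two bounds for $I_b$. From now on we write $V=\frac43\pi L^3$. The ball of radius $\sqrt{L^2+1}$ centred on the axis, with the fibre removed, is an axisymmetric drop of volume $V$. Its free area is $4\pi L\sqrt{L^2+1}$ and its wetted area is $4\pi L$. Hence
\begin{equation}\label{eq:Ibup}
I_b(V)\le4\pi L^2+2\pi-4\pi\sigma L .
\end{equation}
Next, \eqref{eq:fg} gives $rg\ge b\sqrt{\omega(1-\omega)}$, so $u_R(1)\le\pi(R+1)/2$. For $L\ge1$ this is at most $CL$, by \eqref{eq:radius} and \eqref{eq:Ibup}. We fill the hole of the barrel and apply the isoperimetric inequality, to find
\begin{equation}\label{eq:Iblow}
I_b(V)\ge4\pi L^2-2\pi-C\sigma L\qquad\text{for }L\ge1 .
\end{equation}

\section{On the stability of the barrels and of the bifurcated drops}\label{sec:local}

We begin with a slightly stronger form of part (1) of Theorem \ref{thm:local}, in which the volume may vary.

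\begin{proposition}\label{prop:localmin}
Let $V>V_c$. Every drop $E$ close enough to $\B_V$ in $L^1$ satisfies $\J(E)\ge I_b(|E|)$, with equality only for the translates of a barrel.
\end{proposition}

\begin{proof}
Let $E_k\to\B_V$ in $L^1$, with $\J(E_k)\le I_b(|E_k|)$. It suffices to check that $E_k^s$ satisfies the hypothesis of Proposition \ref{prop:criterion} for large $k$. Symmetrization is a contraction in $L^1$, so we may assume that $E_k=\{|z|<u_k\}$. Let $R$ be the radius of $\B_V$.

Both terms in \eqref{eq:J} are lower semicontinuous, so $P(E_k)\to P(\B_V)$. Let $e_\varphi$ be the angular unit vector. By Reshetnyak's continuity theorem,
\[
\int_1^2\big(u_{k,+}-u_{k,-}\big)\,dt\le\int_{\Sigma_{E_k}}|\nu\cdot e_\varphi|\longrightarrow0 .
\]
Since $u_k\to u_R$ in $L^1$, we deduce that $\liminf m(E_k)\ge u_R(1)$. The monotone functions $\rho_k$ converge on $(0,\infty)$ to the function $\rho$ of the barrel, which is continuous and equals $1$ at $z=u_R(1)$. Hence $\rho_k(m(E_k))\to1$. On the other hand, $\liminf\rho_k(0)\ge R>R_c$, so the numbers $\rho_1$ of the sets $E_k$ stay above a constant greater than $1$.
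\end{proof}

The rest of Theorem \ref{thm:local} rests on the following expansion, which is proved in Section \ref{sec:comp}.

\begin{proposition}\label{prop:expansion}
Let $V_0>0$. There are smooth symmetric drops $E(V,a)$ of volume $V$, depending smoothly on $(V,a)$ near $(V_0,0)$, such that $E(V,0)=\B_V$, the normal velocity at $a=0$ is $-\nu\cdot e_1$, and
\begin{equation}\label{eq:expansion}
\J(E(V,a))=I_b(V)+\pi\cot\theta\,\big(\sigma-h(V)\big)a^2+q(V)a^4+O(a^6).
\end{equation}
If $V_0=V_c$, they can be chosen so that $q(V_c)<0$.
\end{proposition}

We also need the second variation at the critical barrel. Let $\Sigma$ be the free surface of $\B_{V_c}$. For normal velocities $\xi$, the second variation of $\J-\sigma|\cdot|$ has the form
\[
Q(\xi)=\int_\Sigma\big(|\nabla\xi|^2-|\mathrm{II}|^2\xi^2\big)-k_0\int_{\partial\Sigma}\xi^2,
\]
with $k_0$ constant; see \cite{RS}. Its Jacobi operator and its boundary operator are the linearizations of the mean curvature and of the contact angle. Thus, if a deformation with velocity $\xi$ changes the mean curvature at a constant rate $\dot H$ and preserves the contact angle to first order, then
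\begin{equation}\label{eq:jacobi}
Q(\xi,\eta)=\dot H\int_\Sigma\eta\qquad\text{for all }\eta .
\end{equation}

\begin{lemma}\label{lem:Q}
On functions that are even in $z$ and have zero mean, $Q$ is nonnegative and vanishes only on the span of $\nu\cdot e_1$ and $\nu\cdot e_2$.
\end{lemma}

\begin{proof}
Expand in Fourier modes in the polar angle $\varphi$. The mode $k$ gives a Sturm--Liouville form $Q_k$ on the profile curve, and these forms increase strictly with $k$.

At $V_c$, horizontal translations preserve the contact angle to first order, by \eqref{eq:angle} below. So $\nu\cdot e_1=f\cos\varphi$ is in the kernel of $Q$. Since $f>0$, it is the ground state of $Q_1$. Hence $Q_1\ge0$, with kernel spanned by $f$, and $Q_k>0$ for $k\ge2$.

The function $\nu_z$ is in the kernel of $Q_0$, is odd, and has exactly one zero. Hence $Q_0$ has exactly one negative eigenvalue and no even kernel. Let $\xi_0$ be the velocity of the family $\B_V$, so that $\int_\Sigma\xi_0=1$. By \eqref{eq:jacobi}, $Q(\xi_0)=h'(V_c)<0$, and the functions of zero mean are $Q$-orthogonal to $\xi_0$. Therefore $Q_0$ is positive on even functions of zero mean.
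\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
Part (1) is contained in Proposition \ref{prop:localmin}. Part (2) follows from \eqref{eq:expansion}, since $h(V)>\sigma$ for $V<V_c$, while $h(V_c)=\sigma$ and $q(V_c)<0$. We prove (3) in three steps.

\step{Step 1. Lyapunov--Schmidt reduction.}
Choose a smooth vector field that is tangent to $\partial\Omega$, has normal component $1$ on $\Sigma$, and is equivariant under $O(2)$ and under $z\mapsto-z$. Its flow parametrizes the drops in (3) by small even functions $\xi\in C^{2,1/2}(\Sigma)$. The equations for the mean curvature, the contact angle and the volume define a smooth map of $\xi$ and of the Lagrange multiplier. Its linearization is Fredholm of index zero. By Lemma \ref{lem:Q}, the kernel is spanned by $\nu\cdot e_1$ and $\nu\cdot e_2$.

Let $\zeta\in\R^2$ be the coordinates of the $L^2$ projection of $\xi$ on this kernel. By the implicit function theorem, for each $(V,\zeta)$ near $(V_c,0)$ there is a unique small $\xi$ that is critical for $\J$ among the drops with these values of $V$ and $\zeta$. It also minimizes $\J$ among such drops near $\B_{V_c}$, because $Q$ is coercive in $H^1$ on the tangent space of the constraints. Let $G(V,\zeta)$ be its energy. The equilibria correspond to the critical points of $G(V,\cdot)$, and $\zeta=0$ gives the barrels. Since $G$ is smooth and $O(2)$-invariant,
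\[
G(V,\zeta)=I_b(V)+b_2(V)|\zeta|^2+b_4(V)|\zeta|^4+O(|\zeta|^6),\qquad b_2(V_c)=0 .
\]

\step{Step 2. The signs of the coefficients.}
The drop $E(V,a)$ of Proposition \ref{prop:expansion} has $|\zeta|=|a|\,(1+O(|V-V_c|+|a|))$, and its energy is at least $G(V,\zeta)$. At $V=V_c$ this gives $b_4(V_c)\le q(V_c)<0$. For $V$ on either side of $V_c$ it gives
\[
b_2(V)\big(1+O(|V-V_c|)\big)\le\pi\cot\theta\,\big(\sigma-h(V)\big).
\]
Both sides vanish at $V_c$, so $b_2'(V_c)=-\pi\cot\theta\,h'(V_c)>0$.

\step{Step 3. The branch.}
With $t=|\zeta|>0$, the equation for the critical points is $b_2(V)+2b_4(V)t^2+O(t^4)=0$. It has a unique solution $V=V_c+\gamma t^2+O(t^4)$, where $\gamma=-2b_4(V_c)/b_2'(V_c)>0$. Along this curve,
\[
\partial_t^2G=8b_4(V_c)t^2+O(t^4)<0,\qquad G-I_b(V)=-b_4(V_c)t^4+O(t^6)>0 .
\]
This proves (3).
\end{proof}

\section{On the minimality of large barrels}\label{sec:large}

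The goal of this section is the following result.

\begin{proposition}\label{prop:large}
There is a universal constant $K$ such that, if $L\ge2$ and
\begin{equation}\label{eq:K}
\sigma^3L\ge K\log L,
\end{equation}
then the barrel of volume $\frac43\pi L^3$ is the unique minimizer up to translation.
\end{proposition}

By Proposition \ref{prop:criterion}, we must show that a good competitor has a small slice that surrounds the fibre. We will first see that it is close to a ball. If no small slice surrounds the fibre, then the fibre is off centre. It touches the surface of the drop only along a short segment, and misses many slices entirely. The missed slices cost more than the short segment can gain.

\subsection{Sets with small isoperimetric deficit}
We use the following theorem of Fusco and Julin \cite{FJ}. If $F\subset\R^3$ has volume $\frac43\pi\Lambda^3$ and $P(F)\le4\pi\Lambda^2+\Delta$, then there is $x_0$ such that
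\begin{equation}\label{eq:FJ}
|F\triangle B_\Lambda(x_0)|\le C\Lambda^2\sqrt\Delta,\qquad
\Theta:=\int_{\partial^*F}\Big(1-\nu\cdot\frac{x-x_0}{|x-x_0|}\Big)\le C\Delta .
\end{equation}
It implies that most of $\partial^*F$ lies in a thin shell. The thickness below is the one found by Fuglede \cite{F} for convex sets.

\begin{lemma}\label{lem:shell}
Let $F$ be as above and symmetric about $\{z=0\}$, with $\Lambda\ge2$ and $1\le\Delta\le c\Lambda^2/\log\Lambda$. Then there is $x_0\in\{z=0\}$ such that, with $\delta=C\sqrt{\Delta\log\Lambda}$,
\begin{gather*}
\Hd^2\big(\partial^*F\cap\{\,||x-x_0|-\Lambda|>\delta\,\}\big)\le C\Delta,\\
|F\setminus B_{\Lambda+\delta}(x_0)|+|B_{\Lambda-\delta}(x_0)\setminus F|\le C\Delta^{3/2}.
\end{gather*}
\end{lemma}

\begin{proof}
Take $x_0$ as in \eqref{eq:FJ}. By symmetry, its distance to $\{z=0\}$ is at most $C\sqrt\Delta$, so at the end we can move it to this plane by enlarging $\delta$.

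We treat the two sides of the shell together. Let $\tau=\pm(|x-x_0|-\Lambda)$. For $0<t<\Lambda/2$, let $U_t=F\cap\{\tau>t\}$ for the plus sign, and $U_t=\{\tau>t\}\setminus F$ for the minus sign. Set
\[
A(t)=\Hd^2(\partial^*F\cap\{\tau\ge t\}),\qquad\mu(t)=\Hd^2(\partial^*U_t\cap\{\tau=t\}).
\]
By \eqref{eq:FJ}, $|U_t|$ is a small fraction of $\Lambda^3$. The trace and isoperimetric inequalities, outside or inside a ball, give $\mu\le CA$ and $|U_t|\le CA^{3/2}$. In particular, $2|U_t|/\Lambda\le A/2$ if $c$ is small. The divergence theorem for $(x-x_0)/|x-x_0|$ on $U_t$ gives $A\le\Theta+\mu+2|U_t|/\Lambda$. Hence, for almost every $t$,
\begin{equation}\label{eq:Amu}
A(t)\le2\Theta+2\mu(t).
\end{equation}

Since $\int_0^{\Lambda/2}\mu\,dt\le C\Lambda^2\sqrt\Delta$, there is $t_0\le C\sqrt\Delta$ for which $\mu(t_0)$, and hence $A(t_0)$, is a small fraction of $\Lambda^2$. For $t\ge t_0$ we have $\mu(t)\le CA(t_0)$, which is less than half the area of the sphere $\{\tau=t\}$. By the isoperimetric inequality on this sphere and \eqref{eq:Amu},
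\[
\Hd^1(\partial^*F\cap\{\tau=t\})\ge c\sqrt{\mu(t)}\ge c\sqrt{A(t)}\qquad\text{whenever }A(t)\ge4\Theta .
\]

Let $t_1\in(t_0,\Lambda/2)$ satisfy $A(t_1)\ge\max\{4\Theta,1\}$, and let $\Gamma=\partial^*F\cap\{t_0<\tau<t_1\}$. The tangential gradient of $\tau$ satisfies $\int_\Gamma|\nabla^F\tau|^2\le2\Theta$. Also, the part of $\Gamma$ where $A(\tau)\le k$ has area at most $k$, so $\int_\Gamma1/A(\tau)\le1+\log A(t_0)$. By the coarea formula and the Cauchy--Schwarz inequality,
\[
t_1-t_0\le C\int_\Gamma\frac{|\nabla^F\tau|}{\sqrt{A(\tau)}}\le C\sqrt{\Delta\log\Lambda}.
\]
Therefore $A(\delta)\le\max\{4\Theta,1\}\le C\Delta$, and $|U_\delta|\le C\Delta^{3/2}$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:large}}
By \eqref{eq:K}, we have $\sigma\ge L^{-1/3}$, and $\sigma L$ is as large as we wish when $K$ is large. In particular, $I_b(V)\le4\pi L^2$ by \eqref{eq:Ibup}.

Let $E$ be a symmetric drop of volume $V$ with $\J(E)\le I_b(V)$. By Proposition \ref{prop:criterion}, it suffices to show that $\rho(m(E))\le\rho_1$. We suppose that
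\begin{equation}\label{eq:contra}
\rho(m(E))>\rho_1,
\end{equation}
and we will show that $\int_0^\infty\beta\,dz>0$, which contradicts Lemma \ref{lem:slicing}.

\step{Step 1. Three kinds of slices.}
By \eqref{eq:radius}, $L/2\le R\le2L$. Set $\rho_0=\sigma L/6$. Since $1/(R+1)\le H_R/2\le1/(R-1)$, we have
\begin{equation}\label{eq:fbounds}
\rho_1\ge2\rho_0,\qquad\frac{r}{3L}\le f(r)\le\frac{3r}{L}\quad\text{for }\rho_0\le r\le R .
\end{equation}
Let $T=\sqrt{\sigma L}\ge L^{1/3}$, and define
\[
m=\esssup_{1<t<T}u_-(t),\qquad M=\max\Big\{m,\ \essinf_{1<t<T}u_+(t)\Big\},\qquad\ell=M-m .
\]
For almost every $z<m$, we have $\beta(z)\ge0$. For almost every $z>M$, some circle $\{r=t\}$ with $1<t<T$ lies outside $E_z$. For almost every $z\in(m,M)$, almost all these circles meet $\partial^*E_z$, so
\begin{equation}\label{eq:cross}
\Hd^1(\partial^*E_z\cap\{2<r<T\})\ge T/2 .
\end{equation}

By \eqref{eq:contra}, $\rho(m)>2\rho_0$. Comparing with the volume of $E$ gives $m\le CL/\sigma^2$. By \eqref{eq:J}, the area of $\Sigma_E\cap\{r>2\}$ is at most $8\pi L^2$, so \eqref{eq:cross} gives $\ell\le CL^2/T$. Hence
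\begin{equation}\label{eq:crude}
\sigma L+\sigma m+\ell\le CL^{5/3}.
\end{equation}

\step{Step 2. Filling in the fibre.}
Choose $t_1,t_2\in(1,T)$ with $u_-(t_1)>m-1$ and $u_+(t_2)<M+1$, such that both traces of $E$ on $\{r=t_i\}$ agree with its restriction. Let $Z=\{r<t_2,\ |z|>M+1\}$ and
\[
F=\Big(E\cup\{r<t_1,\ |z|<m-1\}\cup\{r\le1,\ |z|\le M+1\}\Big)\setminus Z .
\]
Up to a null set, $\partial^*F$ is contained in the union of $\Sigma_E\setminus Z$, the set $\{r=1,\ m-1\le|z|\le M+1\}$, and four horizontal discs of radius $T$. Thus
\[
P(F)\le\Hd^2(\Sigma_E\setminus Z)+4\pi(\ell+2)+4\pi T^2 .
\]

Let $v=|E\cap Z|$. For $z>M+1$, apply \eqref{eq:iso} to $S_z\cap\{r<t_2\}$. It shows that the length of $\partial^*E_z$ in $\{1<r<t_2\}$ is at least $w+|E_z\cap\{r<t_2\}|/T$. Integrating in $z$, we get
\[
\J(E)\ge\Hd^2(\Sigma_E\setminus Z)-4\pi\sigma(M+1)+v/T .
\]
Hence, for a universal constant $C_1\ge1$,
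\[
P(F)+v/T\le4\pi L^2+\Delta,\qquad\Delta:=C_1(\sigma L+\sigma m+\ell).
\]
Write $|F|=\frac43\pi\Lambda^3$. Since $|F|\ge V-v$, we have $P(F)\ge4\pi\Lambda^2\ge4\pi L^2-3v/L$. As $T\le L/6$, it follows that
\[
P(F)\le4\pi\Lambda^2+\Delta,\qquad4\pi|\Lambda^2-L^2|\le\Delta .
\]
By \eqref{eq:crude}, $0.9L\le\Lambda\le1.1L$, and Lemma \ref{lem:shell} applies. Let $x_0$ and $\delta$ be given by that lemma, and let $d=|x_0|$. Note that $T\le\delta\le L/4$.

\step{Step 3. The fibre touches the surface along a short segment.}
The slices of $F$ at the heights $z\in(\Lambda+\delta,m-1)$ lie outside the shell, and they have perimeter at least $2\pi\rho(m)\ge\sigma L$. Therefore
\begin{equation}\label{eq:m}
\sigma m\le C\sigma L+C\Delta/L .
\end{equation}

Let $Y=\{z>0:|\sqrt{d^2+z^2}-\Lambda|\le2\delta\}$. If $z\in(m,M)\setminus Y$, the part of the boundary that appears in \eqref{eq:cross} belongs to $\partial^*F$ and lies outside the shell. So these heights have measure at most $C\Delta/T$. On $Y$, the quantity $z^2$ ranges over an interval of length at most $8\Lambda\delta$. Hence
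\begin{equation}\label{eq:ell}
\ell\le C\sqrt{L\delta}+C\Delta/T,\qquad\text{and}\qquad\ell\le C\delta+C\Delta/T\quad\text{if }m\ge L/2 .
\end{equation}

We insert \eqref{eq:m} and \eqref{eq:ell} in the definition of $\Delta$, and absorb the terms $\Delta/L$ and $\Delta/T$. This gives $\Delta\le C\sigma L+C(L^2\Delta\log L)^{1/4}$. By \eqref{eq:K},
\[
\Delta\le C\sigma L+C(L^2\log L)^{1/3}\le C\sigma L .
\]
Using \eqref{eq:K} again,
\begin{equation}\label{eq:delta}
\Delta/T\le C\delta,\qquad\delta\le CK^{-1/2}\sigma^2L .
\end{equation}
Set $\lambda=\rho(m)/L$ if $m\ge L/2$, and $\lambda=1$ otherwise. In both cases $\lambda\ge\sigma/3$, and \eqref{eq:ell} yields
\begin{equation}\label{eq:ell2}
\ell\le CK^{-1/4}\sigma\lambda L\le CK^{-1/4}\lambda^2L .
\end{equation}

\step{Step 4. Many large slices miss the fibre.}
The areas of $S_z$ and of the slice of $F$ at height $z$ differ by at most $\pi T^2$. We average over $(z-\delta,z)$ and over $(z,z+\delta)$, and use the monotonicity of $\rho$ and the volume bound in Lemma \ref{lem:shell}. Together with \eqref{eq:delta}, this gives
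\[
\big|\rho(z)^2-(\Lambda^2-z^2)_+\big|\le CL\delta\le\rho_0^2\qquad\text{for }z\ge\delta .
\]
Let $z_1=\sqrt{\Lambda^2-2\rho_0^2}\ge0.86L$. Then $\rho\ge\rho_0$ on $[0,z_1]$.

If $m<L/2$, then $z_1-m\ge L/3$. If $m\ge L/2$, then $\Lambda^2-m^2\ge\rho(m)^2-\rho_0^2$. In this case $z_1^2-m^2\ge\rho(m)^2/4$, so $z_1-m\ge\lambda^2L/9$. By \eqref{eq:ell2}, in both cases
\begin{equation}\label{eq:z1}
z_1-M\ge\lambda^2L/10 .
\end{equation}

\step{Step 5. Conclusion.}
Let $z>M$ with $\rho(z)\ge\rho_0$. A circle lying outside $E_z$ splits $S_z$ into two parts, of areas $\pi\tilde\rho^2$ and $\pi(\rho^2-\tilde\rho^2)$, with $1\le\tilde\rho\le T$. Their perimeters add up to $P(S_z)$, so
\[
P(S_z)-2\pi\rho\ge2\pi\Big(\tilde\rho+\sqrt{\rho^2-\tilde\rho^2}-\rho\Big)\ge2\pi\Big(1-\frac T\rho\Big).
\]
By \eqref{eq:beta} and \eqref{eq:fbounds},
\[
\beta\ge2\pi\Big(\min\{f(\rho),\sigma\}-\frac{Tf(\rho)}{\rho}\Big)\ge2\pi\Big(\frac{\sigma}{18}-\frac{3\sigma}{\sqrt{\sigma L}}\Big)\ge\frac\sigma4 .
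\]
For $z>M$ with $\rho(z)<\rho_0$, and for $z<m$, we have $\beta\ge0$. For $z\in(m,M)$, we have $\beta\ge-2\pi(f(\rho)-\sigma)_+\ge-6\pi\lambda$, again by \eqref{eq:fbounds}. From \eqref{eq:ell2} and \eqref{eq:z1} we conclude that
\[
\int_0^\infty\beta\,dz\ge\Big(\frac1{40}-CK^{-1/4}\Big)\sigma\lambda^2L>0
\]
when $K$ is large. This is the desired contradiction.\qed

\section{On the transition between the two shapes}\label{sec:global}

The lower bound for $V_*$ comes from a flattened ball with the fibre lying along its face.

\begin{lemma}\label{lem:clam}
There is a universal $L_0$ such that $I(V)\le4\pi L^2-L^{2/3}$ for all $L\ge L_0$.
\end{lemma}

\begin{proof}
Let $k=L^{1/3}/4$. From a ball of radius $L_1\ge L$, remove a cap of height $k$. Place the resulting set $F$ in $\{y_1<0\}$, with its flat face in $\{y_1=0\}$ and centred at the origin. This face has radius at least $\sqrt{Lk}=L^{2/3}/2$, and $P(F)=4\pi L_1^2-\pi k^2$.

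Choose $L_1$ so that $E=F\cap\Omega$ has volume $V$. The cap has volume at most $\pi k^2L_1$, and $|F\setminus\Omega|\le\pi L_1$. Hence $4\pi L_1^2\le4\pi L^2+3\pi(k^2+1)$. The part of the face inside the fibre has area at least $2L^{2/3}-4$, and it is not part of $\Sigma_E$. Therefore
\[
\J(E)\le\Hd^2(\Sigma_E)\le4\pi L^2+2\pi k^2-2L^{2/3}+C=4\pi L^2-\Big(2-\frac\pi8\Big)L^{2/3}+C .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:global}]
By Theorem \ref{thm:local}, no barrel with $V\le V_c$ is a minimizer. By Proposition \ref{prop:expansion}, we can fix $a$ with $\J(E(V_c,a))<I_b(V_c)$. This strict inequality persists for $V$ near $V_c$, so $V_*>V_c$. The inequality $V_*\le V^*$ is clear. Condition \eqref{eq:K} holds when $L\ge C\sigma^{-3}\log(2/\sigma)$, so Proposition \ref{prop:large} completes the proof of \eqref{eq:upper}.

By \eqref{eq:radius} and \eqref{eq:Ibup}, the radius of a large barrel is comparable to $L$. Since $1/\sigma\le R_c\le2/\sigma$, we obtain the bounds for $V_c$ in \eqref{eq:lower}. Finally, \eqref{eq:Iblow} and Lemma \ref{lem:clam} give $I(V)<I_b(V)$ for $L_0\le L\le c\sigma^{-3}$, after enlarging $L_0$. If $\sigma$ is small, the volumes with $L<L_0$ are below $V_c$. Hence $V_*\ge c\sigma^{-9}$.
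\end{proof}

\begin{proof}[Proof of Corollary \ref{cor::jump}]
\end{proof}
\vspace{-2\baselineskip}
\noindent We first note two properties of $I$. It is subadditive, because two drops can be moved apart along the fibre. Moreover, $I(v)<(36\pi v^2)^{1/3}$ for every $v>0$. Indeed, a ball pushed into the fibre to a small depth $t$ loses a free area of order $t$, but only a volume $O(t^2)$.

Let $E_k$ be symmetric drops with $|E_k|\to V$ and $\J(E_k)\to I(V)$. We claim that a subsequence converges in $L^1$ to a minimizer. By \eqref{eq:J}, the functions $u_k$ are bounded in $BV$, so a subsequence converges in $L^1$ on bounded sets. Let $E$ be the limit drop and $v=V-|E|$. We cut $E_k$ along cylinders $\{r=t_k\}$, with $t_k\to\infty$ chosen so that the area of the cut tends to zero and the inner parts converge to $E$ in $L^1$. This gives $I(V)\ge\J(E)+(36\pi v^2)^{1/3}$. If $v>0$, we would get $I(V)>I(V-v)+I(v)$, which is impossible. This proves the claim, and hence the existence of minimizers.

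By Proposition \ref{prop:criterion}, an axisymmetric minimizer is a translate of a barrel. So there is none for $V<V_*$.

The two properties above give $I(V')\le I(V)+C(V'-V)^{2/3}$ for $V<V'$. Taking $V=V_*$ and letting $V'$ tend to $V_*$ through volumes at which the barrel is a minimizer, we find $I(V_*)=I_b(V_*)$. Now let $V_k\uparrow V_*$, and let $E_k$ be symmetric minimizers of volume $V_k$. The same inequality and $I\le I_b$ give $I(V_k)\to I(V_*)$. By the claim, a subsequence converges to a symmetric minimizer $E$ of volume $V_*$. Since $\J(E_k)<I_b(V_k)$ and $V_*>V_c$, Proposition \ref{prop:localmin} shows that $E\ne\B_{V_*}$. Hence $E$ is not axisymmetric, and Corollary \ref{cor:jump} is proved.\label{cor::jump}\qed

\section{Computations for the energy of the displaced barrels}\label{sec:comp}

In this section we prove Proposition \ref{prop:expansion}. We write $\kappa=\cot\theta=\sigma/s$. Translating the barrel is not enough at $V_c$: we must also let its second Fourier mode relax. It is convenient to move the fibre instead of the drop, and to translate both back at the end.

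\step{Step 1. The competitors.}
The formulas for $f$, $g$ and $u=u_R$ make sense for $r$ slightly less than $1$. Let $D^a$ be the unit disc centred at $ae_1$, and let $G_a=\{r<R\}\setminus D^a$. We consider the drop $E=\{y\in G_a,\ |z|<U(y)\}$, where
\[
U=u+\varepsilon\,\psi(r)\cos2\varphi .
\]
If $V_0\ne V_c$, we take $\varepsilon=0$. If $V_0=V_c$, we take a smooth function $\psi$ with $\psi(1)=1$ that vanishes near $R_c$ and beyond, and we set
\[
N=\int_1^{R_c}\Big(g^3\psi'^2+\frac{4g\psi^2}{r^2}\Big)r\,dr,\qquad\varepsilon=-\frac{\sigma a^2}{2N},
\]
with $N$ computed for the barrel of radius $R_c$.

For this barrel $H_R=\sigma$, so $f=\sigma\cosh(\log r)\ge\sigma$ and $g\le s$. The function $\psi=r^{-2}$ therefore gives $N<4(s^3+s)\int_1^\infty r^{-5}dr=s(1+s^2)$. Since $g^3=O((R_c-r)^{3/2})$, cutting it off at a distance $t$ from $R_c$ changes $N$ by $O(\sqrt t)$. So we can fix $\psi$ with
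\begin{equation}\label{eq:N}
N<s(1+s^2).
\end{equation}

The volume and the energy of $E$ are smooth in $(R,a)$. They are even in $a$, by a rotation of angle $\pi$.

\step{Step 2. A formula for the energy.}
Let $H=H_R$ and $X=f\,y/r$, so that $\operatorname{div}X=H$ and $\sqrt{1+|\nabla u|^2}=g-X\cdot\nabla u$. With $\eta=\psi\cos2\varphi$, Taylor's formula gives
\[
\sqrt{1+|\nabla U|^2}=g-X\cdot\nabla U+\frac{\varepsilon^2}{2}\Big(g^3\eta_r^2+\frac{g\,\eta_\varphi^2}{r^2}\Big)+O(\varepsilon^3).
\]
Let $n=(\cos\alpha,\sin\alpha)$ be the outer normal of $D^a$ at $y=ae_1+n$. Integrating by parts,
\begin{equation}\label{eq:Psi}
\frac12\big(\J(E)-H|E|\big)=\int_{G_a}g+\int_{\partial D^a}U\,(X\cdot n-\sigma)+\frac{\varepsilon^2}{2}\int_{G_a}\Big(g^3\eta_r^2+\frac{g\,\eta_\varphi^2}{r^2}\Big)+O(a^6).
\end{equation}
On $\partial D^a$ we have $y\cdot n=1+a\cos\alpha$ and $y\cdot n/r^2=\operatorname{Re}(1+ae^{i\alpha})^{-1}$. Hence
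\begin{equation}\label{eq:angle}
X\cdot n-\sigma=(H-\sigma)\,a\cos\alpha+\Big(\sigma-\frac H2\Big)\sum_{k\ge2}(-a)^k\cos k\alpha .
\end{equation}
When $\varepsilon=0$, the quantity $X\cdot n$ is the cosine of the contact angle of the displaced barrel.

We also use the mean value expansion for a radial function $k$, extended smoothly to the unit disc:
\begin{equation}\label{eq:mean}
\int_{G_a}k=\int_{G_0}k-\frac\pi2k'(1)\,a^2-\frac{\pi}{32}(\nabla^2k)'(1)\,a^4+O(a^6),
\end{equation}
where $\nabla^2$ is the Laplacian of the plane.

\step{Step 3. The terms of order two.}
We have $u'(1)=-\kappa$, $f'(1)=H-\sigma$ and $g'(1)=-\kappa(H-\sigma)$. On $\partial D^a$,
\[
r=1+a\cos\alpha+\tfrac12a^2\sin^2\alpha+O(a^3).
\]
So the coefficients of $a^2$ in the first two integrals of \eqref{eq:Psi} are $\frac\pi2\kappa(H-\sigma)$ and $-\pi\kappa(H-\sigma)$. Applying \eqref{eq:mean} also to $u$, we obtain
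\begin{align}
|E|&=V_R+\pi\kappa a^2+O(a^4),\label{eq:vol}\\
\J(E)-H_R|E|&=I_b(V_R)-H_RV_R+\pi\kappa(\sigma-H_R)a^2+q_0(R)a^4+O(a^6),\label{eq:free}
\end{align}
for some smooth function $q_0$.

\step{Step 4. The term of order four at $R=R_c$.}
Now $H=\sigma$. In the variable $t=\log r$ we have $g=s-\frac12\sigma\kappa t^2+O(t^4)$ and $\nabla^2g=e^{-2t}g_{tt}$. Thus $(\nabla^2g)'(1)=2\sigma\kappa$, and the first integral in \eqref{eq:Psi} contributes $-\pi\sigma\kappa a^4/16$.

Since $f'(1)=0$, we have $u''(1)=0$. On $\partial D^a$, therefore,
\[
U=u(1)-\kappa\big(a\cos\alpha+\tfrac12a^2\sin^2\alpha\big)+\varepsilon\cos2\alpha+O(a^3).
\]
By \eqref{eq:angle}, the second integral equals $\pi\sigma\kappa a^4/8+\pi\sigma\varepsilon a^2/2+O(a^5)$. The third term equals $\pi N\varepsilon^2/2+O(a^5)$. We add the three contributions, multiply by $2$, and use the value of $\varepsilon$ and \eqref{eq:N}:
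\begin{equation}\label{eq:q0}
q_0(R_c)=\frac{\pi\sigma^2}{8}\Big(\frac1s-\frac2N\Big)<-\frac{\pi\sigma^4}{8s(1+s^2)}<0 .
\end{equation}

\step{Step 5. The volume constraint.}
By \eqref{eq:vol} and Lemma \ref{lem:barrel}, there is a smooth function $R=R(V,a)$, even in $a$, for which $|E|=V$. It satisfies $V_R=V-\pi\kappa a^2+O(a^4)$. Let $E(V,a)$ be this drop, translated by $-ae_1$. Its normal velocity at $a=0$ is $-\nu\cdot e_1$. Since $I_b'=h$ and $H_R=h(V_R)$,
\begin{align*}
I_b(V_R)+H_R(V-V_R)&=I_b(V)-\tfrac12\pi^2\kappa^2h'(V)\,a^4+O(a^6),\\
\pi\kappa(\sigma-H_R)\,a^2&=\pi\kappa\big(\sigma-h(V)\big)a^2+\pi^2\kappa^2h'(V)\,a^4+O(a^6).
\end{align*}
Substituting in \eqref{eq:free}, we obtain \eqref{eq:expansion} with
\[
q(V)=q_0(R(V,0))+\tfrac12\pi^2\kappa^2h'(V).
\]
At $V=V_c$ both terms are negative, by \eqref{eq:q0} and Lemma \ref{lem:barrel}. This proves Proposition \ref{prop:expansion}.\qed

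\end{document}
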